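# The Worst-Case Rate Loss in Wyner–Ziv and Distributed Source Coding under Squared Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much rate a lossy compressor can lose by not seeing the side information held by its decoder, for real vector sources under squared error. The classical upper bound is half a bit per sample, while known examples lose about 0.11 bit. We show that the best constant valid for all sources is 0.3886… bit. The same constant is the exact worst-case price, per encoder, of compressing correlated scalar sources separately rather than jointly. More generally, we find the exact worst-case loss when the uninformed system is allowed $\kappa$ times the distortion, and show that it decays exponentially in $\kappa$. The upper bound averages the Gaussian-channel information curve over a profile of SNRs, using the I-MMSE relation. The matching sources hide a noisy copy of the signal in a list of decoys.

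## I. Introduction

Lossy compression is often performed by an encoder that knows less than the decoder. The decoder may hold a correlated observation, or it may be collecting descriptions from other encoders. In lossless coding this ignorance costs nothing [1]. In lossy coding the minimum rate is the Wyner–Ziv function [2], [3]. It can exceed the conditional rate-distortion function, which applies when both ends see the side information. The difference is called the rate loss.

Under squared error the loss vanishes for jointly Gaussian sources [3], and Zamir [4] proved that it never exceeds half a bit per sample. His proof passes the source through one additive Gaussian test channel, and it applies equally to vector sources and to separate encoders. In the other direction, [4] gives an example that loses about 0.11 bit. We know of no improvement to either figure.

This paper finds the best constant. Every square-integrable source, with any side information, loses at most $0.3886\ldots$ bit per sample. Sources of growing dimension come arbitrarily close to this value, even when the source itself is white Gaussian. For memoryless scalar sources with one encoder each, the worst-case loss per encoder relative to joint encoding is the same number. We also determine the whole tradeoff between excess rate and excess distortion. As a by-product, all sources are successively refinable to within the same constant.

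Our upper bound shares its use of the I-MMSE relation with the comparison of OFDM and single-carrier rates by Carmon, Shamai and Weissman [5]. They connect two rates through the information curve of a Gaussian channel, viewed as a function of log-SNR. They control its slope by the I-MMSE relation [6], and bound its average over an SNR profile by means of a majorant. In [5] the profile is dictated by the channel. Here the encoder is free to choose it, and the majorant is supplied by the conditional rate-distortion function. One exponential profile turns out to be minimax among all encoders.

The half-bit argument goes back to universal quantization [7], [8], and reappears in multiterminal coding [9] and successive refinement [10], [11]. The I-MMSE relation was applied to Gaussian test channels at low rates in [12]. Several ingredients of our lower bound are also borrowed. These are the abrupt transition in the MMSE of a random code [13], the truncation argument behind soft covering [14], and the use of the Poincaré inequality to concentrate an information density [15]. An exponential mixed strategy like ours is familiar from the ski-rental problem [16].

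Section II gives the models and the results. Section III proves the upper bound. Section IV analyzes side information in the form of a list, and Section V uses it to complete the proofs. Section VI discusses the results and what remains open, and Section VII concludes.

## II. Preliminaries and main results

Logarithms are natural. Rates and distortions are normalized per real coordinate. The source $X\in\mathbb R^n$ satisfies $\mathrm E\|X\|^2<\infty$, and all other variables take values in standard Borel spaces. We write $\mathrm{mmse}(X|A)=\mathrm E\|X-\mathrm E[X|A]\|^2$.

### A. Side information model

Independent copies of a pair $(X,Y)$ are drawn, and the decoder observes $Y$. If the encoder also observes $Y$, the minimum rate at distortion $\Delta>0$ is

$$R_{X|Y}(\Delta)=\frac1n\inf\left\{I(X;\hat X|Y):\ \mathrm E\|X-\hat X\|^2\le n\Delta\right\}.\tag{1}$$

If it does not, the minimum rate is [2], [3]

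$$R_{\rm WZ}(\Delta)=\frac1n\inf\left\{I(X;U|Y):\ U-X-Y,\ \ \mathrm{mmse}(X|U,Y)\le n\Delta\right\}.\tag{2}$$

This function is convex and nonincreasing. The Wyner–Ziv converse states that a description of $\ell$ copies of $X$ that permits distortion $\Delta$ has entropy at least $\ell nR_{\rm WZ}(\Delta)$.

### B. Separate encoding model

Here there is no side information, and each of the $n$ coordinates of the memoryless source $X$ has its own encoder. Let $R_{\rm sep}(\Delta)$ be the minimum sum rate, divided by $n$, at average distortion $\Delta$. The benchmark is the ordinary rate-distortion function $R_X(\Delta)$.

We use the Berger–Tung theorem [17, Ch. 12] in the following form. Let $\Gamma$ be independent of $X$, and generate each $V_i$ from $(X_i,\Gamma)$ with independent randomness. Then sum rate $I(X;V|\Gamma)$ is achievable with total distortion $\mathrm{mmse}(X|V,\Gamma)$. The finite-alphabet statement extends to square-integrable sources by the usual quantization argument.

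### C. MMSE estimation in a Gaussian channel

Let $V_\gamma=\sqrt\gamma X+Z$, with $Z\sim\mathcal N(0,I_n)$ independent of everything else, and put

$$f(\gamma)=\frac2nI(X;V_\gamma|Y),\qquad m(\gamma)=\frac1n\mathrm{mmse}(X|V_\gamma,Y).$$

The function $m$ is continuous and nonincreasing on $[0,\infty)$, and [6], [18]

$$f'(\gamma)=m(\gamma).\tag{3}$$

Three more standard facts will be needed. The maximum-entropy bound is

$$\tfrac1n\mathrm{mmse}(X|A)\ge \tfrac1{2\pi e}e^{2h(X|A)/n}.\tag{4}$$

The entropy power inequality states that $e^{2h(X+N)/n}\ge e^{2h(X)/n}+e^{2h(N)/n}$ for independent $X$ and $N$ [19]. The Gaussian Poincaré inequality states that $\operatorname{Var}\psi(N)\le d\,\mathrm E\|\nabla\psi(N)\|^2$ for smooth $\psi$ and $N\sim\mathcal N(0,dI_n)$ [20].

### D. Statement of results

For $a>1$ let

$$\kappa=a\left(1-ae^{1-a}\right),\qquad d=\frac1{e^{a-1}-a}.\tag{5}$$

Both factors of $\kappa$ are positive and increasing, and $\kappa$ runs from $0$ to $\infty$. Hence each $\kappa>0$ determines $a$ and $d$. They satisfy

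$$\frac a{1+ad}=\kappa,\qquad \frac d{1+ad}=e^{1-a}.\tag{6}$$

Define

$$L(\kappa)=\frac12\left[\log(1+ad)-\kappa d+e^{1-a}\right].\tag{7}$$

**Theorem 1.** For every $n$, every pair $(X,Y)$ and all $\kappa,\Delta>0$,

$$R_{\rm WZ}(\kappa\Delta)\le R_{X|Y}(\Delta)+L(\kappa).\tag{8}$$

For no $\kappa$ can $L(\kappa)$ be replaced by a smaller number, even if $X$ is required to be white Gaussian.

In particular, the worst-case rate loss is

$$L(1)=\frac12\left[\log a-\left(1-\frac1a\right)^2\right]\approx0.26935\text{ nat}\approx0.3886\text{ bit},$$

where $a\approx2.41645$ is the root of $a^2e^{1-a}=a-1$ in $(1,\infty)$.

**Theorem 2.** For every $\kappa>0$,

$$\sup_{n,\,X,\,\Delta}\left[R_{\rm sep}(\kappa\Delta)-R_X(\Delta)\right]=L(\kappa).$$

The classical argument gives $\frac12\log(1+1/\kappa)$ in place of $L(\kappa)$, and this decays only like $1/\kappa$. The true decay is much faster.

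**Corollary 1.** For $\kappa\ge1$, $L(\kappa)\le\frac12e^{1-\kappa}$.

The next result improves the half-bit bound of Lastras and Berger [10].

**Corollary 2.** For every source and all $\Delta_1>\dots>\Delta_k>0$, these distortions are achievable by successive refinement with cumulative rates $R_X(\Delta_j)+L(1)$, $j=1,\dots,k$.

**Table I.** The classical bound and the exact worst-case loss, in bits per sample.

| $\kappa$ | $a$ | $\frac12\log_2(1+1/\kappa)$ | $L(\kappa)$ |
|---|---|---|---|
| 1 | 2.42 | 0.500 | 0.389 |
| 2 | 3.15 | 0.292 | 0.148 |
| 4 | 4.58 | 0.161 | 0.0264 |
| 10 | 10.0 | 0.0688 | $8.85\cdot10^{-5}$ |

### E. A note on dimension

Inequality (8) holds in every dimension, including the scalar case. Its sharpness is proved as $n\to\infty$. Equivalently, it is sharp for a memoryless scalar Gaussian source whose side information has memory within blocks. In Theorem 2 each encoder sees a memoryless scalar source, and it is the number of encoders that grows.

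## III. Averaging the information curve over SNR

### A. Log-SNR scale

We need two facts about $f$. The first says that its slope with respect to $\log\gamma$ is at most one. The second says that, as a function of the log-SNR $\zeta=\log(1+\gamma\Delta)$, it lies below a line of unit slope with intercept $2R_{X|Y}(\Delta)$. The second fact is the estimate behind [4], [7].

**Proposition 1.** For all $\gamma,\Delta>0$,

$$\gamma f'(\gamma)\le1,\tag{9}$$

$$f(\gamma)\le2R_{X|Y}(\Delta)+\log(1+\gamma\Delta).\tag{10}$$

*Proof.* The estimator $V_\gamma/\sqrt\gamma$ has error $1/\gamma$ per coordinate, so (9) follows from (3). Now let $\hat X$ be feasible in (1). Then

$$I(X;V_\gamma|Y)\le I(\hat X;V_\gamma|Y)+I(X;V_\gamma|\hat X,Y).$$

The first term is at most $I(\hat X;X|Y)$ by data processing. The second is at most $h(\sqrt\gamma(X-\hat X)+Z)-h(Z)\le\frac n2\log(1+\gamma\Delta)$. Taking the infimum over $\hat X$ gives (10). ∎

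Choosing the single SNR $\gamma=1/(\kappa\Delta)$ recovers the classical bound. We use a range of SNRs instead.

### B. An exponential SNR profile

Fix any $a\ge1$. Let $\xi$ be independent of $(X,Y,Z)$, with density $e^{x-a}$ on $(1,a)$ and an atom of mass $e^{1-a}$ at $1$. For $\theta>0$ set $\Gamma=\xi/\theta$ and $U_\theta=(\Gamma,V_\Gamma)$. Then $U_\theta-X-Y$, and this test channel has rate and distortion

$$r(\theta)=\tfrac12\mathrm Ef(\xi/\theta),\qquad\delta(\theta)=\mathrm Em(\xi/\theta).$$

**Proposition 2.** For all $\theta,\Delta>0$,

$$2r(\theta)\le2R_{X|Y}(\Delta)+\log\left(1+\frac{a\Delta}\theta\right)-\frac{\delta(\theta)}\theta+e^{1-a}.\tag{11}$$

*Proof.* Let $\phi(x)=f(x/\theta)$. By (3), $\phi'(x)=m(x/\theta)/\theta$. Therefore

$$\begin{aligned}2r(\theta)+\frac{\delta(\theta)}\theta&=\int_1^ae^{x-a}\left[\phi(x)+\phi'(x)\right]dx+e^{1-a}\left[\phi(1)+\phi'(1)\right]\\&=\phi(a)+e^{1-a}\phi'(1),\end{aligned}$$

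because the integrand is the derivative of $e^{x-a}\phi(x)$. Bound $\phi(a)$ by (10), and use $\phi'(1)\le1$ from (9). ∎

### C. Proof of the upper bound in Theorem 1

If $\kappa\Delta\ge m(0)$, then $R_{\rm WZ}(\kappa\Delta)=0$ and (8) holds, since $L(\kappa)>0$ by (13) below. Suppose that $\kappa\Delta<m(0)$. The function $\delta$ is continuous and nondecreasing, it satisfies $\delta(\theta)\le\theta$, and it tends to $m(0)$ as $\theta\to\infty$. Choose $\theta$ with $\delta(\theta)=\kappa\Delta$. By (11),

$$R_{\rm WZ}(\kappa\Delta)\le r(\theta)\le R_{X|Y}(\Delta)+\frac12\left(\sup_{x\ge0}\left[\log(1+ax)-\kappa x\right]+e^{1-a}\right).\tag{12}$$

Now take $a$ and $d$ from (5). The expression in square brackets is concave in $x$, and by (6) its derivative vanishes at $x=d$. Hence

$$\sup_{x\ge0}\left[\log(1+ax)-\kappa x\right]+e^{1-a}=2L(\kappa),\tag{13}$$

which proves (8). ∎

## IV. Interlude — a noisy copy hidden in a list

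The lower bound needs side information that is either very useful or useless for estimation, according to a threshold that the encoder does not know.

Fix $d>0$ and $\sigma^2\ge1$, and put $v=\sigma^2+d$. Let $T$ take values in $(0,1]$ and have a bounded density. Let $X\sim\mathcal N(0,\sigma^2I_n)$, $N\sim\mathcal N(0,dI_n)$ and $T$ be independent, and set

$$C=X+N,\qquad M=\left\lceil\left(\frac v{T+d}\right)^{n/2}\right\rceil.$$

Given $T$, draw $K$ uniformly from $\{1,\dots,M\}$ and put $C_K=C$. Draw the remaining $C_j$ independently from $\mathcal N(0,vI_n)$. The side information is

$$Y=(T,C_1,\dots,C_M).$$

Note that $I(X;Y)\le I(X;C)<\infty$.

An informed encoder can simply name the correct entry. Taking $\hat X=C$ in (1), and using $I(X;C|Y)\le H(K|Y)\le\mathrm E\log M$, we obtain

$$2R_{X|Y}(d)\le\mathrm E\log\frac v{T+d}+\frac{2\log2}n.\tag{14}$$

The next theorem constrains every uninformed encoder.

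**Theorem 3.** There is a sequence $\varepsilon_n\to0$, depending only on $d$, $\sigma^2$ and the law of $T$, with the following property. Whenever $U-X-Y$ and $I(X;U|Y)<\infty$, there are random variables $0<s\le t$, jointly independent of $T$, such that

$$\frac2nI(X;U|Y)\ge\mathrm E\log\frac{\sigma^2}{T+d}+\mathrm E\log\frac{d+\min(t,T)}s-\varepsilon_n,\tag{15}$$

$$\frac1n\mathrm{mmse}(X|U,Y)\ge\mathrm E\left[s\,1_{\{t>T\}}+\frac{sd}{t+d}\,1_{\{t\le T\}}\right]-\varepsilon_n.\tag{16}$$

*Proof.* See the Appendix. ∎

The variables $s$ and $t+d$ are the entropy powers of $X$ and $C$ given a slightly refined description. When $t>T$, too many entries of the list remain plausible, and the list does not reduce the estimation error.

## V. The extremal sources

From now on $a$ and $d$ are determined from $\kappa$ by (5).

### A. Choice of the threshold

For $1\le x\le a$ let

$$G(x)=x(1+dx)e^{1-x}-dx.$$

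Then $G(1)=1$, and $G(a)=0$ by (6). Moreover,

$$G'(x)=-(x-1)e^{1-x}-d\left[1-(2x-x^2)e^{1-x}\right]\le0,$$

since $2x-x^2\le1$ and $0<e^{1-x}\le1$. We may therefore define $T\in[1/a,1]$ by $\Pr(xT<1)=G(x)$. Its density is bounded.

For numbers $0<s\le t$, let

$$c(s,t)=\mathrm E\left[\log\frac{d+\min(t,T)}s+s\,1_{\{t>T\}}+\frac{sd}{t+d}\,1_{\{t\le T\}}\right].$$

**Lemma 1.** For all $0<s\le t$, $\ c(s,t)\ge\log(1+ad)+e^{1-a}$.

*Proof.* Put $\varphi(x)=\mathrm E\log\left(dx+\min(1,xT)\right)$. Since $T$ has no atoms,

$$\varphi'(x)=\frac{\Pr(xT<1)}x+\Pr(xT\ge1)\frac d{1+dx},$$

and so $c(t,t)=\varphi(1/t)+\varphi'(1/t)$.

On $[1,a]$,

$$\varphi'(x)=\frac d{1+dx}+\frac{G(x)}{x(1+dx)}=e^{1-x},$$

so $\varphi+\varphi'$ is constant there. On $[a,\infty)$ we have $\varphi(x)=\log(1+dx)$. There $\varphi+\varphi'$ has derivative $\varphi'(1-\varphi')>0$. Thus, for all $x\ge1$,

$$\varphi(x)+\varphi'(x)\ge\varphi(a)+\varphi'(a)=\log(1+ad)+e^{1-a}.\tag{17}$$

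If $t\le1$, then $\partial c/\partial s\le-1/s+1\le0$ for $s\le t$. Hence $c(s,t)\ge c(t,t)$, and (17) applies.

If $t>1$, then

$$c(s,t)=\mathrm E\log(d+T)-\log s+s\ge\mathrm E\log(d+T)+1=\varphi(1)+\varphi'(1),$$

and (17) applies again. ∎

### B. Proof of sharpness in Theorem 1

Use the source of Section IV with this $T$. Let $U$ have finite rate and be feasible in (2) at distortion $\kappa d$. Add (15) and (16). Since $(s,t)$ is independent of $T$, Lemma 1 gives

$$\frac2nI(X;U|Y)+\kappa d\ge\mathrm E\log\frac{\sigma^2}{T+d}+\log(1+ad)+e^{1-a}-2\varepsilon_n.$$

Take the infimum over $U$ and subtract (14). By (7),

$$R_{\rm WZ}(\kappa d)-R_{X|Y}(d)\ge L(\kappa)-\frac12\log\left(1+\frac d{\sigma^2}\right)-\varepsilon_n-\frac{\log2}n.$$

Let $n\to\infty$ and then $\sigma^2\to\infty$. ∎

### C. Proof of Theorem 2

For the upper bound, take $Y$ constant in Section III. Given $\Gamma$, the channel $V_\Gamma$ acts on each coordinate separately. By the Berger–Tung theorem, $R_{\rm sep}(\delta(\theta))\le r(\theta)$. The argument of Section III-C now applies unchanged.

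For the lower bound, fix $\epsilon>0$. By Section V-B there is an $n$-dimensional pair $(X,Y)$ with $I(X;Y)<\infty$ and

$$R_{\rm WZ}(\kappa d)-R_{X|Y}(d)\ge L(\kappa)-\epsilon.\tag{18}$$

Draw $X^{(1)},\dots,X^{(k)}$ independently from $P_{X|Y}$, using the same $Y$. Consider the source $\mathbf X=(X^{(1)},\dots,X^{(k)})$ with $nk$ separate encoders.

Reveal the sequence of $Y$'s to the decoder. Conditionally on it, the $k$ groups are independent. The messages of the other groups are then useless for estimating a given group. The Wyner–Ziv converse, applied to each group, together with the convexity and continuity of $R_{\rm WZ}$, gives

$$R_{\rm sep}(\kappa d)\ge R_{\rm WZ}(\kappa d).\tag{19}$$

For the benchmark, apply a test channel from (1) to each group independently. Since $I(\mathbf X;\hat{\mathbf X})\le I(\mathbf X;Y)+I(\mathbf X;\hat{\mathbf X}|Y)$,

$$R_{\mathbf X}(d)\le R_{X|Y}(d)+\frac{I(\mathbf X;Y)}{nk}.\tag{20}$$

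Choose a finite-valued function $Y'$ of $Y$ with $I(X;Y)-I(X;Y')\le\epsilon$. Conditional independence gives

$$I(\mathbf X;Y)\le H(Y')+kI(X;Y|Y')\le H(Y')+k\epsilon.$$

For large $k$ the last term in (20) is therefore at most $2\epsilon$. Combining (18)–(20) gives $R_{\rm sep}(\kappa d)-R_{\mathbf X}(d)\ge L(\kappa)-3\epsilon$. ∎

### D. Proof of the corollaries

Inequality (12) holds for every $a\ge1$. With $a=\kappa$ the supremum in it is zero, so (8) holds with the constant $\frac12e^{1-\kappa}$. The sharpness of $L(\kappa)$ gives Corollary 1.

For Corollary 2, take $Y$ constant and take $a$ corresponding to $\kappa=1$. Stages with $\Delta_j\ge m(0)$ need no rate. For the others, choose $\theta_j$ with $\delta(\theta_j)=\Delta_j$. The $\theta_j$ are decreasing. Use the same $\xi$ at every stage, and couple the Gaussian channels so that each is a degraded version of the next. Then

$$I(X;U_{\theta_1},\dots,U_{\theta_j})=nr(\theta_j)\le n\left[R_X(\Delta_j)+L(1)\right].$$

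The successive refinement theorem [21] states that such cumulative rates are achievable, with distortions $\frac1n\mathrm{mmse}(X|U_{\theta_1},\dots,U_{\theta_j})=\Delta_j$. ∎

## VI. Discussion

### A. Why a profile helps

The following picture is informal and is not used in the proofs. For a list with a fixed threshold $T$, the information curve consists of two pieces, each linear on a log-SNR scale. The MMSE drops abruptly where they meet, at $\gamma=1/T$. If $T=d$, a single Gaussian test channel must operate beyond the drop to reach distortion $d$, and it pays the full half bit. Time-sharing across the drop does better.

The exponential profile makes the encoder indifferent to where in its range the drop occurs. The law of $T$ in Section V-A makes all SNRs in that range equally good. Theorem 3 shows that non-Gaussian test channels offer no way out.

### B. What remains open

We have not determined the worst-case loss in a fixed dimension. For a memoryless pair with scalar $X$, it is now known to lie between about 0.11 bit [4] and 0.389 bit. We also do not claim that the constant in Corollary 2 is optimal, since a successive refinement encoder knows the structure of its source.

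## VII. Conclusion

Under squared error, the largest price of withholding side information from the encoder is $0.3886\ldots$ bit per sample. The largest price of encoding correlated sources separately is the same, and both prices fall exponentially when extra distortion is allowed. One mixture of Gaussian test channels achieves these guarantees for all sources, with only its overall scale depending on the source. No other encoder has a better worst case.

## Appendix: Proof of Theorem 3

The quantities in the theorem depend only on the law of $(U,X,Y)$. We may therefore generate $U$ from $X$ independently of $N$, $T$, $K$ and the decoys. Constants in $O(\cdot)$ depend only on $d$, $\sigma^2$ and the law of $T$.

### A. Refining the description

Let $g$ be the $\mathcal N(0,vI_n)$ density, and let $g_u$ be the density of $C$ given $U=u$. Put $\imath=-\log g_U(C)$.

We have $\nabla\log g_U(C)=-\mathrm E[N|C,U]/d$, whose squared norm has mean at most $n/d$. The Poincaré inequality, applied to $N$ conditionally on $(X,U)$, gives

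$$\mathrm E\left(\imath-\mathrm E[\imath|X,U]\right)^2\le n.\tag{21}$$

Also $\imath\ge\frac n2\log(2\pi d)$ and $\mathrm E\imath=h(C|U)\le\frac n2\log(2\pi ev)$. Hence

$$J=\left\lfloor\mathrm E[\imath|X,U]-\tfrac n2\log(2\pi d)\right\rfloor$$

is a nonnegative integer with mean $O(n)$. It follows that $H(J)\le1+\log(1+\mathrm EJ)=O(\log n)$.

Set $W=(U,J)$. The pair $(X,W)$ is independent of $N$, $T$, $K$ and the decoys, and

$$I(X;U|Y)\ge I(X;W|Y)-H(J),\qquad\mathrm{mmse}(X|U,Y)\ge\mathrm{mmse}(X|W,Y).\tag{22}$$

Define $s$ and $t$ as functions of the value $w$ of $W$ by

$$h(X|W=w)=\tfrac n2\log(2\pi es),\qquad h(C|W=w)=\tfrac n2\log\left(2\pi e(t+d)\right).$$

The entropy power inequality gives $s\le t$. Since $I(X;W)\le I(X;U|Y)+I(X;Y)+H(J)<\infty$, we have $s>0$ almost surely, and

$$I(X;W)=\tfrac n2\,\mathrm E\log(\sigma^2/s).\tag{23}$$

Let $g_w$ be the density of $C$ given $W=w$. By Bayes' rule,

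$$\log\frac{g_W(C)}{g_U(C)}=\log\frac{P(J|U,C)}{P(J|U)},$$

and the absolute value of this quantity has mean at most $2H(J)$. Together with (21), this shows that $-\log g_W(C)$ is within $O(\sqrt n)$, in $L^1$, of $J+\frac n2\log(2\pi d)$. The latter is a function of $W$. So $-\log g_W(C)$ is also within $O(\sqrt n)$ of its own conditional mean given $W$, which is $\frac n2\log(2\pi e(t+d))$.

Similarly, $-\log g(C)$ is within $O(\sqrt n)$ of $\frac n2\log(2\pi ev)$. Write $\lambda=g_W/g$ and $\Lambda=\lambda(C)$. By the definition of $M$,

$$\mathrm E\left|\log\frac\Lambda M-\frac n2\log\frac{T+d}{t+d}\right|=O(\sqrt n).\tag{24}$$

### B. The rate bound

Given $T$, the list is i.i.d. with density $g$. Call this law $Q$. Given $(W,T)$, the list has density $\frac1M\sum_j\lambda(C_j)$ with respect to $Q$.

Each decoy satisfies $\mathrm E[\lambda(C_j)|W]=1$. Applying Jensen's inequality to the decoys, and then (24), we obtain

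$$\begin{aligned}I(W;Y)&=\mathrm E\log\left(\frac1M\sum_j\lambda(C_j)\right)\le\mathrm E\log\left(1+\frac\Lambda M\right)\\&\le\frac n2\,\mathrm E\log\frac{T+d}{d+\min(t,T)}+O(\sqrt n).\end{aligned}$$

Since $W-X-Y$, we have $I(X;W|Y)=I(X;W)-I(W;Y)$. With (22) and (23), this proves (15).

### C. The distortion bound

Let $\mathcal A=\{t>T\}$. This event is determined by $(W,T)$.

Revealing $C$ can only reduce the error, and $X-(C,W)-Y$ is a Markov chain. Moreover,

$$h(X|C,W=w)=h(X|W=w)+h(N)-h(C|W=w).$$

By (4), the conditional error given $(W,T)$ is at least $nsd/(t+d)$. We use this bound outside $\mathcal A$.

On $\mathcal A$, put $B=\mathrm E[X|W,Y]-\mathrm E[X|W]$. Orthogonality and (4) give

$$\mathrm E\left[\|X-\mathrm E[X|W,Y]\|^2\,1_{\mathcal A}\right]\ge n\,\mathrm E[s1_{\mathcal A}]-\mathrm E\left[\|B\|^21_{\mathcal A}\right].\tag{25}$$

It remains to show that the last term is $o(n)$.

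We first claim that

$$\Pr\left(\mathcal A\cap\{\Lambda>M/n\}\right)=O(n^{-1/4}).\tag{26}$$

The event $T<t\le T+n^{-1/4}$ has probability $O(n^{-1/4})$, because $T$ is independent of $t$ and has a bounded density. If $t>T+n^{-1/4}$ and $\Lambda>M/n$, the absolute value in (24) is at least $n^{3/4}/(4+2d)-\log n$. By Markov's inequality this event also has probability $O(n^{-1/4})$, which proves (26).

Now condition on $(W,T)$, and let $\mu(c)=\mathrm E[X|W,C=c]-\mathrm E[X|W]$. The posterior probability that $K=j$ is proportional to $\lambda(C_j)$. Therefore

$$B=\frac{\sum_j\lambda(C_j)\mu(C_j)}{\sum_j\lambda(C_j)},\qquad\mathrm E\left[\|B\|\,\middle|\,W,T\right]=\mathrm E_Q\left\|\frac1M\sum_j\lambda(C_j)\mu(C_j)\right\|.$$

Under $Q$ the summands are i.i.d. with mean zero. Split each summand according to whether $\lambda(C_j)\le M/n$, and center both parts. Bound the first part by its variance and the second by the triangle inequality:

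$$\mathrm E\left[\|B\|\,\middle|\,W,T\right]\le\left(\frac1n\mathrm E\left[\|\mu(C)\|^2\,\middle|\,W\right]\right)^{1/2}+2\,\mathrm E\left[\|\mu(C)\|\,1_{\{\Lambda>M/n\}}\,\middle|\,W,T\right].$$

We have $\mathrm E\|\mu(C)\|^2\le n\sigma^2$. Integrating over $\mathcal A$, and using Cauchy–Schwarz with (26), gives $\mathrm E[\|B\|1_{\mathcal A}]=O(n^{3/8})$.

Finally, $\mathrm E\|B\|^4\le16\,\mathrm E\|X\|^4=O(n^2)$. By Hölder's inequality,

$$\mathrm E\left[\|B\|^21_{\mathcal A}\right]\le\left(\mathrm E\left[\|B\|1_{\mathcal A}\right]\right)^{2/3}\left(\mathrm E\|B\|^4\right)^{1/3}=O(n^{11/12}).$$

With (22) and (25), this proves (16), with $\varepsilon_n=O(n^{-1/12})$. ∎
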